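# Linear spectral statistics in random effects models with arbitrary dependence: a closed-form CLT with optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie and Johnstone proved a central limit theorem, without a rate, for analytic linear spectral statistics in Gaussian nested designs with a fixed number of levels. We treat Gaussian data matrices whose entries have an arbitrary covariance, subject only to an operator norm bound. We give closed formulas for the mean and covariance and prove normal approximation in total variation at the optimal rate $1/N$. We also obtain asymptotic normality for $C^1$ test functions, a non-degeneracy criterion, and a CLT for non-Gaussian effects with four moments.

## 1. Previous results and what is new

Consider

$$B=YDY^T,\qquad Y=N^{-1/2}\sum_{r=1}^k\Sigma_r^{1/2}Z_rU_r^T\in\mathbb R^{n\times N},\qquad V_r=U_rU_r^T, \tag{1}$$

where the $Z_r$ have independent standardized entries. Xie and Johnstone [XJ] take Gaussian $Z_r$, fixed $k$, $n\asymp N$, $D=I$ and $V_r=\operatorname{diag}(l_{jr}^2)$. The columns of $\sqrt N\,Y$ are then independent, with covariances $T_j=\sum_r l_{jr}^2\Sigma_r$. They prove a CLT for $\operatorname{Tr}f(B)$ with $f$ analytic, extending [BS, BLP] in the Gaussian case.

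The strongest related results that I know are the following.

* Hazarika and Paul [HP] allow non-Gaussian entries whose fourth moment equals the Gaussian one. They assume fixed $k$, $D=I$, commuting $\Sigma_r$, commuting $V_r$ and analytic $f$.
* Ren, Han, Yang and Chen [RHYC] allow any finite fourth moment and indefinite $D$, for $k=1$ and analytic $f$. For a single population, Najim and Yao [NY] reach $C^3$ functions.
* Independent entries with a variance profile are treated in [HLN, WPJ]. A log-determinant variance formula already appears in [HLN].
* For a single, possibly non-Gaussian, population, [CHBH] proves the Kolmogorov rate $N^{-1/2+\varepsilon}$. Chatterjee [C] gives total variation bounds after standardizing by the true mean and variance, which his method does not identify.
* For correlated Hermitian matrices, [DMB] treats a fixed block structure. Erdős and Lee [EL] prove a mesoscopic CLT, with exact centering, under summability and lower bounds on the covariance. Their variance is also expressed through the two-body stability operator. Under an operator norm bound alone, [BBvH] gives the first-order theory.

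This paper proves the following.

1. For Gaussian data, all structural assumptions are removed, and the CLT holds in total variation at the optimal rate (Theorem 1). This covers crossed and unbalanced designs, indefinite MANOVA estimators, nonzero means and any number of levels. The rate is new even in the model of [XJ].
2. In model (1), bias and covariance are derivatives of a single $k\times k$ log-determinant, with no commutativity assumption (Theorem 2).
3. The covariance matrix is uniformly invertible under a natural condition (Theorem 3). Some such condition is needed in [XJ] too; see Section 7.
4. For non-Gaussian data, the CLT holds with explicit third and fourth cumulant corrections (Theorem 4). This includes the real models of both [HP] and [RHYC].

We consider real matrices only. The rate is proved only for Gaussian data, and the smoothness index $\ell$ below is not optimized.

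## 2. Statements

Write $\|\cdot\|,\|\cdot\|_2,\|\cdot\|_1$ for the operator, Hilbert–Schmidt and trace norms. Let $Y$ be a real $n\times N$ random matrix, let $d=n+N$, and put

$$B=YJY^T,\qquad J=J^T,\quad J^2=I.$$

A bounded symmetric weight $D$ is included by replacing $Y$ with $Y|D|^{1/2}$ and taking $J=\operatorname{sgn}D$, where $\operatorname{sgn}0=1$. Let $\mathcal C$ be the covariance operator of $Y\in\mathbb R^{nN}$. Our standing assumption is

$$\|EY\|\le\kappa,\qquad \|\mathcal C\|\le\kappa/d. \tag{A}$$

Write the Gaussian matrix with the mean and covariance of $Y$ as a finite sum $Y_0+\sum_a g_aY_a$, with $g_a$ independent standard Gaussians. Set

$$A_0=\begin{pmatrix}0&Y_0\\Y_0^T&-J\end{pmatrix},\quad A_a=\begin{pmatrix}0&Y_a\\Y_a^T&0\end{pmatrix},\quad P=\begin{pmatrix}I_n&0\\0&0\end{pmatrix},\quad S=\sum_aA_a\otimes A_a .$$

Sums over $a$ exclude $0$. We let $U\otimes V$ act on $d\times d$ matrices by $X\mapsto UXV^T$, so $S[X]=\sum_aA_aXA_a$. Let $F$ be the flip $X\mapsto X^T$, so that $\operatorname{Tr}F(U\otimes V)=\operatorname{Tr}UV$.

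Let $(s_a)$ be free standard semicircular variables with trace $\tau$, and let $\mathbf E=\mathrm{id}\otimes\tau$. For $z\notin\mathbb R$ define

$$\mathbf G(z)=\Big(A_0+\sum_aA_a\otimes s_a-zP\Big)^{-1},\qquad M(z)=\mathbf E\,\mathbf G(z).$$

This is the usual deterministic equivalent. It solves the matrix Dyson equation

$$M^{-1}=A_0-zP-S[M]. \tag{2}$$

Put $K(z,w)=(M(z)\otimes M(w))S$, and define

$$\mathcal L(z,w)=-2\log\det(1-K)-\operatorname{Tr}K-\tfrac12\operatorname{Tr}K^2,\qquad K=K(z,w),$$

$$\mathcal B(z)=\tfrac12\operatorname{Tr}\big[F\dot KK(1-K)^{-1}\big],\qquad K=K(z,z),\quad \dot K=\tfrac{d}{dz}K(z,z).$$

By Lemma 5, $1-tK$ is invertible for $0\le t\le1$. The logarithm is continued along this path.

For $f\in C_c^\ell(\mathbb R)$ let $\tilde f(x+iy)=\chi(y)\sum_{j<\ell}f^{(j)}(x)(iy)^j/j!$, where $\chi$ is a fixed even smooth cutoff equal to $1$ near $0$. Put

$$\langle f,\phi\rangle=\frac1\pi\int_{\mathbb C}\bar\partial\tilde f(z)\,\phi(z)\,d^2z .$$

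The Helffer–Sjöstrand formula says that $\langle f,(\lambda-z)^{-1}\rangle=f(\lambda)$. For $f$ analytic near the singularities of $\phi$, the pairing is the usual integral $-\frac1{2\pi i}\oint f\phi$. Define

$$\mathsf m(f)=\langle f,\operatorname{Tr}PM+\mathcal B\rangle,\qquad \mathsf v(f,h)=\langle f\otimes h,\partial_z\partial_w\mathcal L\rangle,$$

where the last pairing is taken in each variable.

**Theorem 1.** There is an absolute integer $\ell$ with the following property. Let $Y$ be Gaussian and satisfy (A). Let $f,h$ be real functions supported in $[-L,L]$ with $C^\ell$ norm at most $L$. Then, with $C=C(\kappa,L)$:

(a) $\;|E\operatorname{Tr}f(B)-\mathsf m(f)|+|\operatorname{Cov}(\operatorname{Tr}f(B),\operatorname{Tr}h(B))-\mathsf v(f,h)|\le C/d$.

(b) If $\mathsf v(f,f)>0$, then

$$d_{TV}\big(\operatorname{Tr}f(B),\ \mathcal N(\mathsf m(f),\mathsf v(f,f))\big)\le\frac{C}{d\,\mathsf v(f,f)}.$$

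(c) Suppose instead that $f$ is a fixed real function in $C_c^1$, and let $\Phi=\operatorname{Tr}f(B)$. As $d\to\infty$,

$$Ee^{i\theta(\Phi-E\Phi)}-e^{-\theta^2\operatorname{Var}\Phi/2}\to0\qquad(\theta\in\mathbb R).$$

If $f_j\in C_c^\infty$ and $f_j\to f$ in $C^1$, then $\lim_j\limsup_d|\operatorname{Var}\Phi-\mathsf v(f_j,f_j)|=0$.

The rate in (b) cannot be improved, and (c) fails for Lipschitz functions (Section 7).

**Theorem 2.** Assume (A), $EY=0$, and $\mathcal C=N^{-1}\sum_{r=1}^k\Sigma_r\otimes V_r$ with $\Sigma_r,V_r$ real symmetric and $k$ arbitrary. Then $M=\operatorname{diag}(Q,\tilde Q)$, where

$$Q=-\Big(z+\sum_r\tfrac{\operatorname{Tr}V_r\tilde Q}{N}\Sigma_r\Big)^{-1},\qquad \tilde Q=-\Big(J+\sum_r\tfrac{\operatorname{Tr}\Sigma_rQ}{N}V_r\Big)^{-1}. \tag{3}$$

Define

$$\Xi_{rs}=\tfrac1N\operatorname{Tr}\Sigma_rQ(z)\Sigma_sQ(w),\qquad \tilde\Xi_{rs}=\tfrac1N\operatorname{Tr}V_r\tilde Q(z)V_s\tilde Q(w),$$

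$$\mathcal D(z,w)=-\log\det(I_k-\Xi\tilde\Xi).$$

Theorems 1 and 4 remain true with $\mathcal L$ replaced by $2\mathcal D(z,w)$ and $\mathcal B$ by $\frac12\frac d{dz}\mathcal D(z,z)$. The constants do not depend on $k$.

Independent columns with arbitrary bounded covariances $T_j$ correspond to $k=N$, $\Sigma_j=T_j$ and $V_j=e_je_j^T$.

**Theorem 3.** Let $Y$ be Gaussian and satisfy (A). Suppose $J=I$, $\min(n,N)\ge d/\kappa$, $\mathcal C\succeq(\kappa d)^{-1}I$, and $\Pr(\|B\|\le R_0)\to1$ as $d\to\infty$. Let $f_1,\dots,f_m\in C_c^\ell$ be real and analytic near $[0,R_0]$, with $1,f_1,\dots,f_m$ linearly independent there. Then $\Lambda=(\mathsf v(f_i,f_j))_{i,j}$ satisfies $\liminf\lambda_{\min}(\Lambda)>0$.

**The model of [XJ].** Here (A) holds, and (3) is their system, with $\tilde g_2^{(r)}=N^{-1}\operatorname{Tr}\Sigma_rQ$ and $z\tilde g_1^{(r)}=N^{-1}\operatorname{Tr}V_r\tilde Q$. So $\langle f,\operatorname{Tr}PM\rangle$ is their centering. Their test functions can be cut off outside a neighbourhood of their spectral interval, which changes the statistics with exponentially small probability.

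Now apply Theorem 1(b) to linear combinations of the $f_i$. Every unit projection of $\Lambda^{-1/2}(\operatorname{Tr}f_i(B)-\mathsf m(f_i))_i$ is within $C/(N\lambda_{\min}(\Lambda))$ of $\mathcal N(0,1)$ in total variation. By Theorem 3, this is $O(1/N)$ when $T_j\succeq cI$ and the $f_i$ are linearly independent modulo constants.

For the last theorem, regard $u_a\in\mathbb R^n$ and $v_a\in\mathbb R^N$ also as the vectors $(u_a,0)$ and $(0,v_a)$ in $\mathbb R^d$. Primes denote $z$-derivatives.

**Theorem 4.** Let $Y=Y_0+\sum_a\xi_au_av_a^T$, with $\xi_a$ independent and real, $E\xi_a=0$, $E\xi_a^2=1$ and $E\xi_a^4\le\kappa$. Put $\rho_a=|u_a||v_a|$. Assume (A), $E\|Y\|\le\kappa$, and, as $d\to\infty$,

$$\sum_a\rho_a^4E[\xi_a^4;\ \rho_a|\xi_a|>\varepsilon]\to0\quad\text{for every }\varepsilon>0. \tag{4}$$

Let $\alpha_a=E\xi_a^3$, $\beta_a=E\xi_a^4-3$, $p_a=u_a^TMv_a$ and $q_a=(u_a^TMu_a)(v_a^TMv_a)$. For a fixed real $f\in C_c^\ell$ put

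$$\mathsf b=\sum_a\big\langle f,(\tfrac12\beta_aq_a^2-2\alpha_ap_aq_a)'\big\rangle,\qquad \mathsf c=\sum_a\big(\beta_a\langle f,q_a'\rangle^2-4\alpha_a\langle f,p_a'\rangle\langle f,q_a'\rangle\big).$$

Then $\mathsf b$, $\mathsf c$ and $\mathsf v(f,f)$ are bounded, and for every real $\theta$,

$$Ee^{i\theta(\operatorname{Tr}f(B)-\mathsf m(f)-\mathsf b)}-e^{-\theta^2(\mathsf v(f,f)+\mathsf c)/2}\to0 .$$

The joint CLT follows by taking linear combinations. In model (1), suppose $k$ is fixed, $\|\Sigma_r\|$ and $\|U_r\|$ are bounded, and all dimensions are $O(N)$. Then (A) holds and (4) follows from the usual Lindeberg condition. Also $E\|Y\|=O(1)$, because bounded fourth moments give $E\|Z_r\|=O(\sqrt N)$ [L].

## 3. First-order estimates

Until Section 8, $Y$ is Gaussian. We use the standard method of integration by parts and the Poincaré inequality [PS].

Write $x\lesssim y$ if $|x|\le C(1+\eta^{-1})^cy$. Here $\eta$ is the smallest $|\operatorname{Im}z|$ among the spectral parameters involved, $C=C(\kappa)$, and $c$ is absolute. In formulas with spectral parameters, $O(y)$ has the same meaning.

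By Cauchy's estimates, such bounds on analytic functions pass to their derivatives. Also $|\bar\partial\tilde f|\le C|\operatorname{Im}z|^{\ell-1}$. We choose $\ell-1$ larger than the finitely many exponents $c$ that occur. Pairing with test functions then turns $\lesssim$ into an ordinary bound.

Assumption (A) gives, for complex $X$,

$$\sum_a|\operatorname{Tr}A_aX|^2\le\frac{2\kappa}d\|X\|_2^2,\qquad \Big\|\sum_aA_a^2\Big\|\le2\kappa,\qquad \|S\|_2\le2\kappa. \tag{5}$$

For the second bound, take $X=xe_i^T$ in the first and sum over $i$. For the third, note that a rearrangement of the entries of $S$ is a $d^2\times d^2$ matrix of norm at most $2\kappa/d$.

Taking $1/4$-nets of the two unit spheres gives

$$\Pr(\|Y-Y_0\|>u)\le9^de^{-du^2/(8\kappa)}. \tag{6}$$

In particular, all moments of $\|Y\|$ are bounded.

Let $W=\sum g_aA_a$ and $G(z)=(A_0+W-zP)^{-1}$. The Schur complement formula reads

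$$G=\begin{pmatrix}0&0\\0&-J\end{pmatrix}+\begin{pmatrix}I\\JY^T\end{pmatrix}(B-z)^{-1}\begin{pmatrix}I&YJ\end{pmatrix}. \tag{7}$$

Thus $\operatorname{Tr}PG=\operatorname{Tr}(B-z)^{-1}$, $G^T=G$, and $\|G\|\le1+(1+\|Y\|^2)/\eta$.

The same formula applies to $\mathbf G$. The free Khintchine inequality $\|\sum A_a\otimes s_a\|\le2\|\sum A_a^2\|^{1/2}$ (see [BBvH]) gives $\|\mathbf G\|,\|M\|\lesssim1$. Semicircular moments are real and invariant under reversal of words, so $M^T=M$ and $M(\bar z)=\overline{M(z)}$.

Below, $M_1=M(z)$, $M_2=M(w)$ and $M_\otimes=M_1\otimes M_2$.

**Lemma 5.** Equation (2) holds, and $\|(1-tK(z,w))^{-1}\|\lesssim1$ uniformly for $t\in[0,1]$.

*Proof.* Let $\mathbf G_1=\mathbf G(z)$ and $\mathbf W=\sum A_a\otimes s_a$. Let $\mathbf G_2$ be $\mathbf G(w)$ built from $ts_a+\sqrt{1-t^2}s_a'$, where $(s_a')$ is a free copy. Put $\mathcal T[X]=\mathbf E[\mathbf G_1X\mathbf G_2]$. Jointly semicircular variables satisfy

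$$\tau(x_0x_1\cdots x_m)=\sum_j\tau(x_0x_j)\,\tau(x_1\cdots x_{j-1})\,\tau(x_{j+1}\cdots x_m).$$

This recursion yields

$$\mathbf E[\mathbf W\mathbf G_1]=-S[M_1]M_1,\qquad \mathbf E[\mathbf W\mathbf G_1X\mathbf G_2]=-S[M_1]\mathcal T[X]-tS[\mathcal T[X]]M_2 .$$

To justify these identities, replace $zP$ and $wP$ by $zP+\lambda_1$ and $wP+\lambda_2$, with $\lambda_1,\lambda_2$ in the half-planes of $z,w$ respectively. For large $|\lambda_i|$, apply the recursion termwise to the Neumann series. Then continue analytically and let $\lambda_i\to0$.

Since $(A_0-zP+\mathbf W)\mathbf G_1=I$, the first identity gives (2). The second then gives $(1-tK)\mathcal T=M_\otimes$. Hence $(1-tK)(1+t\mathcal TS)=1$. Finally, $\|\mathcal T\|\le\|\mathbf G_1\|\|\mathbf G_2\|$, because $\mathbf E$ is an $L^2$ contraction. ∎

Write $\bar G=EG$, $\mathring G=G-\bar G$ and $\Delta=\bar G-M$. Since $\partial_aG=-GA_aG$, the Poincaré inequality and (5) give

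$$E|\operatorname{Tr}X\mathring G|^2\lesssim\|X\|_2^2/d,\qquad E\|Z[\mathring G]\|_2^2\lesssim\|Z\|_2^2/d. \tag{8}$$

Here $X$ is a deterministic matrix and $Z$ is a deterministic linear map on matrices. The second bound follows by summing the first over the coordinates of $Z[\mathring G]$.

**Lemma 6.** With $\mathcal E=E\big[S[\mathring G]\mathring G\big]$,

$$(1-K(z,z))\Delta=M\big(S[\Delta]\Delta+\mathcal E\big),\qquad \|\Delta\|_2\lesssim d^{-1/2}. \tag{9}$$

*Proof.* By (2),

$$G-M=-M(W+S[M])G. \tag{10}$$

Integration by parts gives $E[WG]=-E[S[G]G]$. So $\Delta=M\,E[S[G-M]G]$, which rearranges to the identity in (9).

By (8), $\|\mathcal E\|_2\lesssim d^{-1/2}$. By Lemma 5, $\delta=\|\Delta\|_2$ therefore satisfies

$$\delta\le A(\delta^2+d^{-1/2}),\qquad A=C(1+\eta^{-1})^c.$$

This holds with the same $A$ along the vertical ray from $z$ away from the real axis. By (7), $\delta\to0$ at infinity on that ray.

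If $d>16A^4$, the inequality excludes the value $\delta=1/(2A)$. By continuity $\delta<1/(2A)$ on the whole ray, and so $\delta\le2Ad^{-1/2}$. If $d\le16A^4$, use the trivial bound $\delta\lesssim d^{1/2}\le16A^4d^{-1/2}$. ∎

## 4. A bound for tensor networks

The following lemma replaces all structural assumptions on the covariance. It is in the spirit of the graph-sum bounds of [MS] and the crossing estimate of [BBvH].

View $\Theta\in M_d(\mathbb C)\otimes M_d(\mathbb C)$ as a tensor with four indices, called *legs*, two for each factor. For a set $I$ of legs, let $\|\Theta\|_I$ be the operator norm of the matrix with columns indexed by the legs in $I$ and rows by the other legs. Then $\|\Theta\|_I=\|\Theta\|_{I^c}\le\|\Theta\|_2$. Define

$$[\Theta]=\sqrt d\max_{|I|=1}\|\Theta\|_I,\qquad \|\Theta\|_\times=\sup_{\|X\|_2,\|X'\|_2\le1}|\operatorname{Tr}\Theta(X\otimes X')| .$$

Thus $\|\Theta\|_\times=\|\Theta\|_I$ when $I$ consists of the two legs of either factor. We have

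$$\|\Theta\|\le\|\Theta\|_2\le[\Theta]\le d\|\Theta\|_\times,\qquad [\Theta Z\Theta']\le[\Theta]\,\|Z\|\,[\Theta']. \tag{11}$$

To see this, note that $\|\Theta\|_{\{i\}}$ is the largest Hilbert–Schmidt norm obtained by contracting leg $i$ with a unit vector. Summing squares over a basis at one leg gives $\|\Theta\|_2\le[\Theta]$. Summing squares over a basis at the other leg of the same factor gives $[\Theta]\le d\|\Theta\|_\times$. For the product bound, each leg of $\Theta Z\Theta'$ belongs to $\Theta$ or to $\Theta'$. Contract it there, and bound the other two operators in operator norm.

Multiplying one leg by a matrix $X$ increases each $\|\cdot\|_I$ by a factor of at most $\|X\|$. The resulting tensor $\Theta_X$ also satisfies

$$\|\Theta_X\|_2\le d^{-1/2}\|X\|_2[\Theta]. \tag{12}$$

Permuting legs preserves $[\cdot]$. This applies to multiplication by $F$ and to the partial transpose $(U\otimes V)^\Gamma=U\otimes V^T$. By (5), $\|S\|_\times\le2\kappa/d$, so $[S],[K]\lesssim1$.

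A *network* is a loopless 4-regular multigraph with a tensor $\Theta_v$ at each vertex, one leg for each incident edge, and a matrix on each edge. Its *value* is the contraction over all indices.

**Lemma 7.** Suppose all edge matrices have norm at most $1$.

(i) If two vertices are joined by exactly one edge, the value has modulus at most $d^{-1}\prod_w[\Theta_w]$.

(ii) Suppose $u,v$ are joined by exactly two edges, attached to the two legs of one factor of $\Theta_v$. Then the value has modulus at most $\|\Theta_v\|_\times\prod_{w\ne v}[\Theta_w]$.

*Proof.* Absorb each edge matrix into an adjacent tensor. Order the vertices, starting with the two distinguished ones $u,v$. Let $I_w$ be the set of legs of $w$ that lead to earlier vertices.

Contract the vertices in this order. At each stage we have a vector indexed by the edges leaving the contracted set. Adding $w$ applies to this vector the $I_w$-flattening of $\Theta_w$, tensored with an identity. So the value has modulus at most $\prod_w\|\Theta_w\|_{I_w}$. This proves (ii).

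In case (i), $|I_v|=1$. The sum $\sum_w|I_w|$ is the number of edges, which is twice the number of vertices. Hence some other vertex has $|I_w|\in\{1,3\}$. Each of these two vertices contributes a factor $d^{-1/2}$. ∎

## 5. The two-point function, the covariance and the mean

Let $g^t=tg+\sqrt{1-t^2}g'$, with $g'$ an independent copy of $g$. We use the standard Gaussian identity, with bilinear covariance,

$$\operatorname{Cov}(U(g),V(g))=\int_0^1\sum_aE\big[(\partial_aU)(g^t)\,(\partial_aV)(g)\big]\,dt. \tag{13}$$

Fix $t\in[0,1]$. Put $G_1=G(z;g)$, $G_2=G(w;g^t)$, $K=K(z,w)$ and

$$\Pi=E[\mathring G_1\otimes\mathring G_2].$$

By (8), $\|\Pi\|_\times\lesssim1/d$, so $[\Pi]\lesssim1$. Write $Z\approx Z'$ if $\operatorname{Tr}\Theta(Z-Z')\lesssim[\Theta]/d$ for all deterministic $\Theta$. This relation is preserved by $\Gamma$, and it holds whenever $\|Z-Z'\|_2\lesssim1/d$.

**Proposition 8.** Uniformly in $t\in[0,1]$,

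$$\Pi\approx tKM_\otimes+Z_t+Z_t^\Gamma,\qquad Z_t=t^2K^2(1-tK)^{-1}M_\otimes .$$

*Proof.* Insert (10) into $\Pi=E[(G_1-M_1)\otimes\mathring G_2]$ and integrate by parts:

$$\Pi=E\big[M_1S[G_1-M_1]G_1\otimes\mathring G_2\big]+tE\big[(M_1\otimes G_2)S(G_1\otimes G_2)\big]. \tag{14}$$

*Step 1: the first term is $\approx0$.* Write $\operatorname{Tr}\Theta(X\otimes X')=\operatorname{Tr}(X\hat\Theta[X'])$, where $\|\hat\Theta\|_2=\|\Theta\|_2$. Tested against $\Theta$, the first term is at most

$$\|M_1\|\,E\big[\|G_1\|\,\|S[G_1-M_1]\|_2\,\|\hat\Theta[\mathring G_2]\|_2\big].$$

By (8) and (9), the last two factors have $L^2$ norms $\lesssim d^{-1/2}$ and $\lesssim[\Theta]d^{-1/2}$. Where $\|Y\|$ is at most a large constant, $\|G_1\|\lesssim1$. By (6), the complementary event contributes exponentially little.

*Step 2: expansion of the second term.* Substitute $G_2=\bar G_2+\mathring G_2$ in both places. Since $A_a$ and $G_2$ are symmetric, the second expectation in (14) equals

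$$(M_1\otimes\bar G_2)S(\bar G_1\otimes\bar G_2)+(M_1\otimes\bar G_2)S\Pi+\big((M_1\otimes\bar G_2)S\Pi\big)^\Gamma+\mathcal R,$$

where $\mathcal R=E[(M_1\otimes\mathring G_2)S(G_1\otimes\mathring G_2)]$. By (9) and (12), replacing $\bar G_i$ by $M_i$ in the first three terms costs $O(1/d)$ in Hilbert–Schmidt norm.

*Step 3: $\mathcal R\approx0$.* The quantity $\operatorname{Tr}\Theta\mathcal R$ is the expected value of a network with two vertices, $\Theta$ and $S$. The two edges at the first factor of $S$ carry $M_1$ and $G_1$. The other two carry $\mathring G_2$.

Suppose an edge of a network carries a centered resolvent. Apply (13) to the covariance between its entries and the rest of the network. The result is a sum over the other edges that carry resolvents. In each term, the two edges concerned carry matrices $\tilde GA_b\tilde G$ and $\check GA_b\check G$, summed over $b$, where $\tilde G,\check G$ are resolvents of jointly Gaussian copies of $Y$. The weight is a correlation coefficient in $[0,1]$, and the term is averaged over the interpolation parameter.

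In other words, a new vertex $S$ subdivides two distinct edges. No loop is created. Products of the norms of the edge matrices have expectation $O(1)$.

Apply this operation to one of the edges carrying $\mathring G_2$. There are two terms.

* If its partner is the other $\mathring G_2$, the original vertices remain joined by exactly the two edges at the first factor of $S$. Lemma 7(ii) gives $O([\Theta]/d)$.
* If its partner is $G_1$, apply the operation again to the remaining $\mathring G_2$. In every resulting network, only the edge carrying $M_1$ joins the original vertices. Lemma 7(i) gives $O([\Theta]/d)$.

*Step 4: solving the equation.* We have shown that

$$(1-tK)\Pi\approx tKM_\otimes+t(K\Pi)^\Gamma. \tag{15}$$

Let $R=(1-tK)^{-1}K=K+tK(1-tK)^{-1}K$. By (11) and Lemma 5, $[R]\lesssim1$ and $[\Theta R]\lesssim[\Theta]$. So left multiplication by $R$ preserves $\approx$.

We claim that $R(K\Pi)^\Gamma\approx0$. We have $\Theta R=\Theta'K$, where $\Theta'=\Theta+t\Theta R$ and $[\Theta']\lesssim[\Theta]$. For product tensors $\Theta_i=U_i\otimes V_i$,

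$$\operatorname{Tr}\big[\Theta_1\Theta_2(\Theta_3\Theta_4)^\Gamma\big]=\operatorname{Tr}(U_1U_2U_3U_4)\operatorname{Tr}(V_1V_2V_4^TV_3^T).$$

So this multilinear expression is a network in which vertices 2 and 3 share exactly one edge. Lemma 7(i), applied to $(\Theta',K,K,\Pi)$, proves the claim.

Multiplying (15) by $R$ now gives $tK\Pi\approx t^2RKM_\otimes=Z_t$. Substitute this into (15). ∎

**Proposition 9.** Let $r(z)=\operatorname{Tr}(B-z)^{-1}$. Then $\mathcal L,\mathcal B\lesssim1$, and

$$\operatorname{Cov}(r(z),r(w))=\partial_z\partial_w\mathcal L+O(1/d),\qquad Er(z)=\operatorname{Tr}PM+\mathcal B+O(1/d).$$

*Proof.* From $-\log\det(1-K)=\int_0^1\operatorname{Tr}K(1-tK)^{-1}dt$ we get

$$\mathcal L=\int_0^1\big(\operatorname{Tr}K+t\operatorname{Tr}K^2+2t^2\operatorname{Tr}K^3(1-tK)^{-1}\big)\,dt. \tag{16}$$

The bounds on $\mathcal L$ and $\mathcal B$ follow from Lemma 5, from $\|K\|_2\lesssim1$, and from $|\operatorname{Tr}K|\le\|S\|_\times\|M_1\|_2\|M_2\|_2\lesssim1$.

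*Covariance.* Since $\partial_zG=GPG$, we have $\partial_ar=-\partial_z\operatorname{Tr}A_aG$. So (13) gives

$$\operatorname{Cov}(r(z),r(w))=\partial_z\partial_w\int_0^1\operatorname{Tr}S(\bar G_1\otimes\bar G_2+\Pi)\,dt .$$

By (9) and $\|S\|_\times\lesssim1/d$, we have $\operatorname{Tr}S(\bar G_1\otimes\bar G_2)=\operatorname{Tr}K+O(1/d)$. Apply Proposition 8 with $\Theta=S=S^\Gamma$, and use $M_\otimes S=K$. The integral is then (16) up to $O(1/d)$. Cauchy's estimates handle the derivatives.

*Mean.* Take $w=z$ and $t=1$, and let $U=P+S[M']$. Differentiating (2) gives $M'=MUM$. Therefore $\operatorname{Tr}\big(U\,(1-K)[X]\big)=\operatorname{Tr}PX$ for every matrix $X$. By (9), and since $\|S[\Delta]\Delta\|_1\lesssim1/d$,

$$\operatorname{Tr}P\Delta=\operatorname{Tr}(UM\mathcal E)+O(1/d)=\operatorname{Tr}\Theta\Pi+O(1/d),\qquad \Theta=F(UM\otimes I)S .$$

Here $[\Theta]\lesssim1$, so Proposition 8 applies.

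The term $Z_1^\Gamma$ is negligible. Indeed, $Z_1=\Theta_3\Theta_4$ with $\Theta_3=R$ and $\Theta_4=KM_\otimes$. For product tensors,

$$\operatorname{Tr}\Theta(\Theta_3\Theta_4)^\Gamma=\sum_a\operatorname{Tr}(UMA_aU_3U_4A_aV_4^TV_3^T).$$

Thus $S$ and $\Theta_4$ are joined by exactly the two legs of the second factor of $S$. Lemma 7(ii) gives $O(1/d)$.

The other two terms sum to $K(1-K)^{-1}M_\otimes$. Since $F$ commutes with $M_\otimes$, $S$ and $K$, their contribution is

$$\operatorname{Tr}\big[F(M'\otimes M)SK(1-K)^{-1}\big].$$

Conjugation by $F$ shows that this is unchanged when $M'\otimes M$ is replaced by $M\otimes M'$. The average of the two expressions is $\mathcal B$. ∎

## 6. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Part (a) follows by pairing Proposition 9 with $f$ and $f\otimes h$. This also gives $|\mathsf v(f,f)|\le C$.

For (b), let $\Phi=\operatorname{Tr}f(B)$, so that $\nabla_Y\Phi=2f'(B)YJ$. A Lipschitz function acts on symmetric matrices with the same Lipschitz constant for $\|\cdot\|_2$. Hence

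$$\|\nabla_Y\Phi\|_2\le2\sqrt d\,\|f'\|_\infty\|Y\|,\qquad \|\nabla_Y^2\Phi\|\le2\|f'\|_\infty+4\|f''\|_\infty\|Y\|^2. \tag{17}$$

Chatterjee's inequality [C, Theorem 2.2] applies to a $C^2$ function $\Phi$ of a standard Gaussian vector, with finite fourth moment and variance $\sigma^2>0$. It states that

$$d_{TV}\big(\Phi,\mathcal N(E\Phi,\sigma^2)\big)\le2\sqrt5\,\sigma^{-2}\big(E|\nabla_g\Phi|^4\big)^{1/4}\big(E\|\nabla_g^2\Phi\|^4\big)^{1/4}.$$

The affine map $g\mapsto Y$ has Lipschitz constant at most $\sqrt{\kappa/d}$. By (17), the right side is therefore at most $C/(d\sigma^2)$.

Write $\mathsf v=\mathsf v(f,f)$. If $d\mathsf v$ is below a large constant, (b) is trivial. Otherwise $\sigma^2\ge\mathsf v/2$ by (a). The distance between $\mathcal N(E\Phi,\sigma^2)$ and $\mathcal N(\mathsf m(f),\mathsf v)$ is at most

$$|E\Phi-\mathsf m(f)|/\sqrt{\mathsf v}+2|\sigma^2-\mathsf v|/\mathsf v\le C/(d\mathsf v).$$

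This proves (b).

For (c), first let $f$ be smooth. The difference of characteristic functions is at most $\min\{C/(d\sigma^2),\theta^2\sigma^2\}$, which tends to $0$. For general $f$, the Poincaré inequality and (17) give

$$\operatorname{Var}\operatorname{Tr}(f-f_j)(B)\le C(\kappa)\|f'-f_j'\|_\infty^2 \tag{18}$$

uniformly in $d$. Let $d\to\infty$ and then $j\to\infty$, using (a) for the last assertion. ∎

**Proof of Theorem 2.** The symmetry $s_a\mapsto-s_a$ and (7) show that $M$ is block diagonal. A direct computation gives

$$S[X]=\begin{pmatrix}\frac1N\sum_r\operatorname{Tr}(V_rX_{22})\Sigma_r&\mathcal C[X_{21}^T]\\[2pt] \mathcal C[X_{12}]^T&\frac1N\sum_r\operatorname{Tr}(\Sigma_rX_{11})V_r\end{pmatrix}.$$

So (2) becomes (3). Moreover $K=K_{\rm d}\oplus K_{\rm o}$, where $K_{\rm d}$ swaps the two diagonal blocks and $K_{\rm o}$ swaps the two off-diagonal blocks. Both have trace zero. By (A), $\|K_{\rm o}\|\lesssim1/d$, and we also have $\|K_{\rm o}\|_2\lesssim1$. Sylvester's determinant identity gives

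$$\det(1-tK_{\rm d})=\det(I_k-t^2\Xi\tilde\Xi).$$

Let $P_1=P$ and $P_2=I-P$. The trace of $K^2$ on block $(i,j)$ is

$$\sum_{a,b}\operatorname{Tr}(P_iM_1A_aM_1A_b)\operatorname{Tr}(P_jM_2A_aM_2A_b).$$

For both values of $i$, $\operatorname{Tr}(P_iMA_aMA_b)=\operatorname{Tr}(QY_a\tilde QY_b^T)$. So the four block traces are equal, and $\frac12\operatorname{Tr}K^2=\operatorname{Tr}K_{\rm o}^2$. It follows that

$$\mathcal L-2\mathcal D=-2\log\det(1-K_{\rm o})-\operatorname{Tr}K_{\rm o}^2=2\int_0^1t^2\operatorname{Tr}K_{\rm o}^3(1-tK_{\rm o})^{-1}dt\lesssim1/d .$$

Now let $w=z$. The range of $K_{\rm d}$ consists of symmetric matrices, so $F\dot K_{\rm d}=\dot K_{\rm d}$. Since $\operatorname{Tr}\dot K_{\rm d}=0$, the diagonal blocks contribute to $\mathcal B$ the amount

$$\tfrac12\operatorname{Tr}\dot K_{\rm d}(1-K_{\rm d})^{-1}=\tfrac12\tfrac d{dz}\mathcal D(z,z).$$

The operator $F\dot K_{\rm o}K_{\rm o}$ swaps the off-diagonal blocks, so it has trace zero. The remaining contribution is $\frac12\operatorname{Tr}F\dot K_{\rm o}K_{\rm o}^2(1-K_{\rm o})^{-1}\lesssim1/d$.

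Thus the replacement changes $\mathsf m$ and $\mathsf v$ by $O(1/d)$, which affects none of the proofs. ∎

## 7. Non-degeneracy and sharpness

**Proof of Theorem 3.** By Theorem 1(a), (18) and compactness of the unit sphere, it suffices to prove $\liminf\operatorname{Var}\Phi>0$ for $\Phi=\operatorname{Tr}f(B)$, where $f$ is a fixed nontrivial linear combination of the $f_i$. Then $f'$ has finitely many zeros in $[0,R_0]$.

For a vector field $\psi$ on $\mathbb R^{nN}$, put $\delta\psi=\psi\cdot\mathcal C^{-1}(Y-Y_0)-\operatorname{div}\psi$. Gaussian integration by parts gives

$$E\delta\psi=0,\qquad E[\Phi\,\delta\psi]=E[\nabla\Phi\cdot\psi],\qquad E(\delta\psi)^2=E[\psi\cdot\mathcal C^{-1}\psi]+E\operatorname{Tr}[(D\psi)^2].$$

Take $\psi=\nabla_Y\Phi$. By (17), $E(\delta\psi)^2\le Cd^2$. Let $\sigma_i$, $i\le\min(n,N)$, be the singular values of $Y$. Cauchy–Schwarz gives

$$\operatorname{Var}\Phi\ge c\Big(\frac1dE\sum_i\sigma_i^2f'(\sigma_i^2)^2\Big)^2. \tag{19}$$

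We next show that the singular values cannot concentrate. Let $\nu_I$ be the number of them in a compact interval $I\subset(0,\infty)$. Choose a smooth convex $\varphi$ that vanishes near $0$, with $0\le\varphi'\le2$ and $\varphi''=1/|I|$ on $I$. Let $\Psi=\sum_i\varphi(\sigma_i)$.

The Jacobian of the singular value decomposition is proportional to $\prod_{i<j}|\sigma_i^2-\sigma_j^2|\prod_i\sigma_i^{|N-n|}$. Therefore

$$\operatorname{div}\nabla\Psi=\sum_i\Big(\varphi''(\sigma_i)+|N-n|\frac{\varphi'(\sigma_i)}{\sigma_i}\Big)+\sum_{i<j}\sum_\pm\frac{\varphi'(\sigma_i)\pm\varphi'(\sigma_j)}{\sigma_i\pm\sigma_j}\ge\frac{\nu_I^2}{2|I|}.$$

On the other hand, $E\delta(\nabla\Psi)=0$ gives

$$E\operatorname{div}\nabla\Psi\le2\sqrt d\,(\operatorname{Tr}\mathcal C^{-1})^{1/2}\le Cd^2.$$

Hence $E\nu_I\le Cd|I|^{1/2}$. This extends to intervals with endpoint $0$, since all $\sigma_i>0$ almost surely.

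Take small fixed neighbourhoods of $0$ and of the square roots of the zeros of $f'$. They contain on average at most $d/(2\kappa)$ singular values. On the rest of $[0,\sqrt{R_0}]$, the function $\sigma^2f'(\sigma^2)^2$ is bounded below by a positive constant. Since there are at least $d/\kappa$ singular values, (19) stays bounded away from zero. ∎

**Some non-degeneracy condition is necessary.** In the model of [XJ], take $T_j=e_1e_1^T$ and $f(x)=(x-1)^2$. Then

$$N(\operatorname{Tr}f(B)-n+1)=N(\chi_N^2/N-1)^2\Rightarrow2\chi_1^2.$$

No affine normalization of this statistic has a standard normal limit.

**The rate is optimal.** Take $n=N$, $J=I$, independent $\mathcal N(0,1/N)$ entries, and $f(x)=x$ on $[0,5]$. Outside an exponentially unlikely event, $\operatorname{Tr}f(B)=\chi^2_{N^2}/N$, which has variance $2$. Its standardized characteristic function is

$$\phi(\theta)=\exp\big(-\theta^2/2-i\sqrt8\,\theta^3/(6N)+O(N^{-2})\big).$$

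Hence $\operatorname{Im}\big[\phi(2)\overline{\phi(1)}^2\big]\sim-\sqrt8e^{-3}/N$. This expression vanishes for every normal law. So the total variation distance to every normal law is at least $c/N$.

**Lipschitz functions do not suffice.** Take $n=N$, $J=I$ and $Y=(1+g/N)I$, with a single standard Gaussian $g$. Then (A) holds. If $f(x)=|x-1|$ near $1$, then $\operatorname{Tr}f(B)\to2|g|$.

## 8. Proof of Theorem 4

We compare with the Gaussian model by Bernoulli interpolation, as in [KY]. Here $A_a=u_av_a^T+v_au_a^T$ and $\|A_a\|=\rho_a$. Assumption (A) gives $\rho_a^2\le\kappa/d$ and $\sum\rho_a^2=\operatorname{Tr}\mathcal C\le\kappa d$. Hence $\sum\rho_a^4\le\kappa^2$.

**Step 1: truncation and interpolation.** Condition (4) also holds for standard Gaussians $g_a$. Choose $\varepsilon=\varepsilon_d\to0$ so slowly that $\varepsilon^2\ge\kappa/d$ and the sums in (4), for both $\xi$ and $g$, are at most $\varepsilon^6$.

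Let $\hat\xi_a=\xi_a\mathbf 1\{\rho_a|\xi_a|\le\varepsilon\}$, and define $\hat g_a$ likewise. Then

$$\Pr(\hat\xi\ne\xi)\le\varepsilon^2,\qquad\sum_a\rho_a^j|E\hat\xi_a^j-E\xi_a^j|\le\varepsilon^3\quad(1\le j\le4), \tag{20}$$

and the same holds for $g$.

Independently for each $a$, let $\zeta_a$ equal $\hat\xi_a$ with probability $t$ and $\hat g_a$ otherwise. From now on, $Y$ and $G$ are built from $\zeta$. For any bounded function $H$,

$$\frac d{dt}EH(\zeta)=\sum_aE\big[H(\zeta)|_{\zeta_a=\hat\xi_a}-H(\zeta)|_{\zeta_a=\hat g_a}\big]. \tag{21}$$

Symmetrization and the contraction principle give

$$E\|Y-EY\|\le4E\Big\|\sum\xi_au_av_a^T\Big\|+2E\Big\|\sum g_au_av_a^T\Big\|\le C.$$

Also $\|EY-Y_0\|\le\varepsilon^3$ by (20). For independent summands in a normed space, the Hoffmann-Jørgensen inequality [LT, Theorem 6.20] states that

$$\Big\|\sum X_a\Big\|_{L^p}\le C_p\Big(\Big\|\sum X_a\Big\|_{L^1}+\big\|\max_a\|X_a\|\big\|_{L^p}\Big).$$

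Our summands are bounded, so all moments of $\|Y\|$ are bounded uniformly in $t$.

Let $\gamma=(1+\|Y\|^2)(1+\eta^{-1})$, and write $O_*(y)$ for a quantity bounded by $C\gamma^cy$. Changing one coordinate within its truncation range changes $Y$ by at most $2\varepsilon$ in norm. So it changes $\gamma$ by a bounded factor, and all resolvents obtained this way have norm at most $C\gamma$.

In a term indexed by $a$, a superscript $0$ means that $\zeta_a$ is set to $0$. Such quantities are independent of $\zeta_a$.

**Step 2: an isotropic estimate.** We claim that, for deterministic $X$ and uniformly in $t$,

$$\|\operatorname{Tr}X(G-M)\|_{L^2}\lesssim\varepsilon\|X\|_1. \tag{22}$$

By the singular value decomposition, it suffices to treat $H=x^TGy$ for complex unit vectors $x,y$. Put

$$\mu_a=|x^TGA_aGy|,\qquad \nu_a=|A_aGx|^2+|A_aGy|^2.$$

By (5), $\sum\mu_a^2=O_*(1/d)$ and $\sum\nu_a=O_*(1)$. Also $\nu_a=O_*(\rho_a^2)$. The resolvent identity and $\rho_a|\zeta_a|\le\varepsilon$ give

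$$\nu_a^0=O_*(\nu_a),\qquad\mu_a^0=O_*(\mu_a+|\zeta_a|\nu_a),\qquad|H-H^0|\le|\zeta_a|\mu_a^0+C\zeta_a^2\gamma^0\nu_a^0 .$$

By the Efron–Stein inequality and the bound on fourth moments,

$$E|H-EH|^2\le\sum_aE|H-H^0|^2\le C\sum_aE\big[(\mu_a^0)^2+(\gamma^0\nu_a^0)^2\big]\lesssim\varepsilon^2 .$$

The last step uses $\sum_a(1+\zeta_a^2)\nu_a^2=O_*(\varepsilon^2)$.

For the mean, expand $H$ in (21) to second order about $\zeta_a=0$. By (20), the polynomial terms contribute $O(\varepsilon^3)$. At $\zeta_a=u$, the remainder is at most $C|u|^3\rho_a(\gamma^0)^2\nu_a^0$. Summing gives $\frac d{dt}EH\lesssim\varepsilon$. At $t=0$, (9) and (20) give $EH-x^TMy\lesssim\varepsilon$. This proves (22).

**Step 3: the characteristic function.** Let $\Phi=\operatorname{Tr}f(B)$, $H=e^{i\theta\Phi}$ and $\phi(t)=EH$. Constants may now depend on $f$ and $\theta$. Define $\hat p_a,\hat q_a$ like $p_a,q_a$, with $G$ in place of $M$.

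The matrix $GA_a$ has rank at most two, and its possibly nonzero eigenvalues are $\hat p_a\pm\sqrt{\hat q_a}$. Moreover,

$$\partial_a^j\operatorname{Tr}PG=(-1)^j(j-1)!\,\partial_z\operatorname{Tr}(GA_a)^j.$$

Therefore

$$\begin{aligned}\partial_a\Phi&=-2\langle f,\hat p_a'\rangle,&\partial_a^2\Phi&=2\langle f,(\hat p_a^2+\hat q_a)'\rangle,\\ \partial_a^3\Phi&=-4\langle f,(\hat p_a^3+3\hat p_a\hat q_a)'\rangle,\quad&\partial_a^4\Phi&=12\langle f,(\hat p_a^4+6\hat p_a^2\hat q_a+\hat q_a^2)'\rangle,\end{aligned} \tag{23}$$

and $|\partial_a^jH|\le C\rho_a^j(1+\|Y\|)^{2j}$ for $j\le5$.

Expand (21) to fourth order about $\zeta_a=0$. Use (20) and $\rho_a^5E|\hat\xi_a|^5\le\kappa\varepsilon\rho_a^4$, with the analogous bound for $\hat g_a$. We obtain

$$\phi'(t)=\sum_aE\Big[\frac{\alpha_a}6(\partial_a^3H)^0+\frac{\beta_a}{24}(\partial_a^4H)^0\Big]+O(\varepsilon). \tag{24}$$

The superscripts may be dropped. By another Taylor expansion, this changes the $a$-th expectation by $O(\rho_a^4|E\zeta_a|+\rho_a^5)$, and these errors sum to $O(\varepsilon)$.

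Since $2\hat p_a=\operatorname{Tr}A_aG$, we have, using (5),

$$\hat p_a=O_*(\rho_a),\qquad\hat q_a=O_*(\rho_a^2),\qquad\sum_a\big(|\hat p_a|^2+|\hat q_a|^2\big)=O_*(1). \tag{25}$$

The same bounds hold for $p_a,q_a$, so $\mathsf b$ and $\mathsf c$ are bounded.

Expand (24) by the chain rule and (23). Give $\hat p_a$ weight one and $\hat q_a$ weight two. Each resulting monomial has weight three or four; its factors may be evaluated at different spectral parameters. By (25), the monomials containing at least two factors $\hat p_a$ sum to $O_*(\varepsilon)$. Only the types $\hat p_a\hat q_a$ and $\hat q_a\hat q_a$ remain. Collecting them gives

$$\phi'(t)=E\big[(i\theta\hat{\mathsf b}-\tfrac12\theta^2\hat{\mathsf c})H\big]+O(\varepsilon),$$

where $\hat{\mathsf b},\hat{\mathsf c}$ are $\mathsf b,\mathsf c$ with $\hat p_a,\hat q_a$ in place of $p_a,q_a$.

**Step 4: removing the hats.** By (22), $\hat q_a-q_a=O_*(\rho_a^2\delta_a)$ for random variables $\delta_a$ with $\|\delta_a\|_{L^2}\lesssim\varepsilon$. Use Cauchy–Schwarz, (25) and $\sum\rho_a^4\le\kappa^2$. Replacing every $\hat q_a$ by $q_a$ then costs $O(\varepsilon)$ in $L^1$.

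Next,

$$\sum_a\alpha_aq_a(w)(\hat p_a-p_a)(z)=\tfrac12\operatorname{Tr}X(G-M)(z),\qquad X=\sum_a\alpha_aq_a(w)A_a .$$

The dual of the first bound in (5) gives $\|X\|_2\lesssim d^{-1/2}$, so $\|X\|_1\lesssim1$. By (22), replacing $\hat p_a$ by $p_a$ also costs $O(\varepsilon)$.

Thus $\phi'(t)=(i\theta\mathsf b-\frac12\theta^2\mathsf c)\phi(t)+O(\varepsilon)$ uniformly in $t$, and

$$\phi(1)=e^{i\theta\mathsf b-\theta^2\mathsf c/2}\phi(0)+O(\varepsilon).$$

By (20) and Theorem 1(a),(c), $\phi(0)=e^{i\theta\mathsf m(f)-\theta^2\mathsf v(f,f)/2}+o(1)$. By (20) again, $\phi(1)$ differs by $o(1)$ from the characteristic function in the original model. ∎
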